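\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{\Large On the resistance and distance exponents of critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For critical long-range percolation on $\ZZ$ with parameter $\beta$, the graph distance and the effective resistance from $0$ to the complement of $[-n,n]$ are known to be of order $n^{\theta(\beta)}$ and $n^{\delta(\beta)}$, respectively. We prove that
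$$\max\{1-\beta,\,2\theta(\beta)-1\}<\delta(\beta)<\theta(\beta)$$
for \emph{every} $\beta>0$. Thus the resistance is polynomially smaller than the distance, and polynomially larger than the lower bound given by cut edges. In terms of the volume exponent $d_h$ and the walk dimension $d_w$ for the graph metric, we obtain $2<d_w<d_h+1$.
\end{abstract}

\section{Introduction}\label{sec_intro}

On a graph with volume growth exponent $d_h$ and walk dimension $d_w$, one has
\begin{equation}\label{eq_Barlow}
2\le d_w\le d_h+1,
\end{equation}
and every such pair of exponents occurs; see \cite{Bar04}. The lower bound is attained on Euclidean lattices, and the upper bound on trees, where effective resistance and graph distance coincide. For most fractal graphs with cycles, $d_w$ is not known, and a basic problem is to decide whether the inequalities in (\ref{eq_Barlow}) are strict. For the lower bound, see \cite{Kaj23} in the case of Sierpi\'nski carpets and \cite{GL22} in the case of critical planar percolation.

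We consider this problem for critical long-range percolation on $\ZZ$. In this random graph, neighboring integers are always joined, and two distant integers $i,j$ are joined with probability approximately $\beta|i-j|^{-2}$. The model is statistically self-similar, and its exponents depend on $\beta$. After the early work \cite{BB01,CGS02}, Ding and Sly \cite{DS13} showed that the graph distance at scale $n$ is of order $n^{\theta}$ for some $\theta=\theta(\beta)\in(0,1)$. B\"aumler \cite{Bau23} extended this to all dimensions and obtained tail estimates. He also showed in \cite{Bau22} that $\theta$ is continuous and strictly decreasing, with $\theta(\beta)=1-\beta+o(\beta)$ as $\beta\downarrow0$.

For the effective resistance, Ding, Fan, and Huang proved a polynomial lower bound in \cite{DFH25a}, and showed in \cite{DFH25b} that the resistance at scale $n$ is of order $n^{\delta}$ for some $\delta=\delta(\beta)\in(0,1)$. This exponent governs the simple random walk: the spectral dimension is $2/(1+\delta)$ by \cite{FH25}, and fluctuations of heat kernels and exit times are studied in \cite{FHK26}. No formula is known for either $\theta$ or $\delta$.

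There are three elementary relations between the exponents:
\begin{equation}\label{eq_weak}
\delta\ge1-\beta,\qquad\delta\ge2\theta-1,\qquad\delta\le\theta.
\end{equation}
The first comes from counting cut edges, the second from using the graph distance as a test function, and the third from sending a unit flow along a geodesic. The last two are the two halves of (\ref{eq_Barlow}). B\"aumler and Hutchcroft \cite{BH26} have recently placed the model in a general class of self-similar random quotients of the line, and have compared the exponents for cut points, resistance, and distance numerically. To our knowledge, it has remained open whether equality can hold in (\ref{eq_weak}), and in particular whether $\delta(\beta)$ and $\theta(\beta)$ can coincide.

We show that all three inequalities are strict for every $\beta>0$. The main one is $\delta<\theta$. Its proof uses a technique of Yang \cite[Section 6]{Yan26}, developed for $p$-energies on Ahlfors regular spaces: the deficits in the triangle inequality for the resistance metric are summable along a geodesic, while a detour around a point forces a definite deficit. Long-range percolation has no uniform volume or resistance estimates, and a geodesic may favor the points that admit no detour. We therefore prove a large deviation estimate showing that such points form a set of dimension at most $(1-\beta)_+$, up to an arbitrarily small error. The strict form of the first inequality in (\ref{eq_weak}) then shows that this set is too small to carry a geodesic.

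\section{Statement of main results}\label{sec_result}

We begin with notation. The letters $c,C$ stand for positive constants that may vary from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$. All constants may depend on $\beta$. For positive random variables $X_n$ and positive numbers $a_n$, the notation $X_n\asymp_{\PP}a_n$ means that both $\{X_n/a_n\}$ and $\{a_n/X_n\}$ are tight. Intervals of vertices are sets of integers, and $B(x,r)=\{u\in\ZZ:|u-x|\le r\}$.

Fix $\beta>0$. Let $G$ be the random graph on $\ZZ$ that contains all edges $\{i,i+1\}$, and contains each pair $e=\{i,j\}$ with $|i-j|\ge2$, independently, with probability
$$p_e=1-\exp\left(-\beta\int_i^{i+1}\int_j^{j+1}\frac{\mathrm{d}x\,\mathrm{d}y}{|x-y|^2}\right).$$
We write $U\sim V$ if some edge of $G$ joins $U$ to $V$, and $G[U]$ for the subgraph induced on $U$. Let $D$ be the graph distance in $G$. For a finite interval $I$, let $\diam(I)$ be the diameter of the graph $G[I]$.

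The energy of $f:\ZZ\to\mathbb{R}$ and the effective resistance between disjoint sets $U,V$ are given by
$$\mathcal{E}(f)=\sum_{\{u,v\}\in G}(f(u)-f(v))^2,\qquad\frac{1}{R(U,V)}=\inf\{\mathcal{E}(f):f|_U=1,\ f|_V=0\}.$$
Put
$$D_n=D(0,B(0,n)^c),\qquad R_n=R(0,B(0,n)^c).$$
The exponents $\theta=\theta(\beta)$ and $\delta=\delta(\beta)$ are determined by $D_n\asymp_{\PP}n^\theta$ and $R_n\asymp_{\PP}n^\delta$; see Lemmas \ref{lem_Bau} and \ref{lem_DFH}.

Our main result is the following.

\begin{theorem}\label{thm_main}
For any $\beta>0$, we have:
\begin{enumerate}[label=(\arabic*),ref=(\arabic*)]
\item\label{item_cut} $\delta(\beta)>1-\beta$.
\item\label{item_sub} $\delta(\beta)>2\theta(\beta)-1$.
\item\label{item_dist} $\delta(\beta)<\theta(\beta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\theta(\beta)=1-\beta+o(\beta)$ as $\beta\downarrow0$ by \cite{Bau22}, the three numbers in the chain $1-\beta<\delta(\beta)<\theta(\beta)$ agree to first order at $\beta=0$. Our proofs do not give explicit lower bounds for the gaps.
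\end{remark}

An interval of $n$ vertices has graph diameter of order $n^\theta$, and its volume times its resistance is of order $n^{1+\delta}$. Accordingly, define the volume exponent and the walk dimension for the graph metric by
$$d_h=\frac{1}{\theta},\qquad d_w=\frac{1+\delta}{\theta}.$$
By \cite{FH25}, the spectral dimension of the simple random walk on $G$ is $d_s=2/(1+\delta)=2d_h/d_w$. Parts \ref{item_sub} and \ref{item_dist} of Theorem \ref{thm_main} can then be restated as follows.

\begin{corollary}
For any $\beta>0$,
$$2<d_w<d_h+1,\qquad\frac{2d_h}{d_h+1}<d_s<d_h.$$
\end{corollary}

Section \ref{sec_pre} contains the results that we quote, together with two lemmas on finite networks. The three parts of Theorem \ref{thm_main} are proved in Sections \ref{sec_cut}, \ref{sec_sub}, and \ref{sec_dist}, respectively. The proof of \ref{item_dist} uses \ref{item_cut}.

\section{Preliminaries}\label{sec_pre}

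We use two known results on long-range percolation. It is essential that both hold up to constants, and not only up to factors $n^{o(1)}$.

\begin{lemma}[{\cite[Theorem 1.1, Section 4, and Theorem 6.1]{Bau23}}]\label{lem_Bau}
There exists $\theta\in(0,1)$ such that $D_n\asymp_{\PP}n^\theta$ and
\begin{equation}\label{eq_diam}
\sup_I\EE\exp\left(\frac{\diam(I)}{(\#I)^\theta}\right)<+\infty,
\end{equation}
where $I$ ranges over all non-empty finite intervals.
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.1]{DFH25b}}]\label{lem_DFH}
There exists $\delta\in(0,1)$ such that $R_n\asymp_{\PP}n^\delta$.
\end{lemma}

Since $R_n\le D_n$, we have $\delta\le\theta$.

Let $U,V$ be intervals with $a$ and $b$ vertices, separated by exactly $g\ge1$ vertices. Integration gives
\begin{equation}\label{eq_noedge}
\PP(U\not\sim V)=\left(\frac{g(a+b+g)}{(a+g)(b+g)}\right)^\beta.
\end{equation}
This is at least $(g/(a+g))^\beta$, also when $b=+\infty$, and is at most $(2g/(a+g))^\beta$ when $b\ge a$. Moreover, $p_{\{i,j\}}\le2\beta|i-j|^{-2}$ for $|i-j|\ge2$. Hence $\EE[\deg(0)^2]<+\infty$, and
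\begin{equation}\label{eq_jump}
\PP(B(0,r)\sim B(0,s)^c)\lesssim\frac{r}{s}\quad\text{for }r\ge1,\ s\ge2r.
\end{equation}

We use Harris' inequality, which says that decreasing events are positively correlated. We also use Finner's inequality \cite{Fin92}: if $Y_1,\ldots,Y_K\ge0$ are functions of a family of independent variables, and each variable is an argument of at most $q$ of these functions, then
\begin{equation}\label{eq_Finner}
\EE\prod_kY_k\le\prod_k\left(\EE Y_k^q\right)^{1/q}.
\end{equation}

Now let $H$ be a finite connected graph with unit conductances. Its effective resistance $R_H$ is a metric, and adjacent vertices are at resistance at most $1$; see \cite[Chapter 2]{LP16}. Define the deficit
$$\Delta(x,y,z)=R_H(x,y)+R_H(y,z)-R_H(x,z)\ge0.$$
The next two lemmas are explicit versions, for finite networks, of the telescoping and detour arguments in \cite[Section 6]{Yan26}. Sums of such deficits also appear in the traveling salesman theory of metric spaces \cite{Sch07}.

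\begin{lemma}\label{lem_sum}
For any path $v_0,\ldots,v_T$ in $H$,
$$\sum_{j\ge0}\ \sum_{2^j\le t\le T-2^j}2^{-j}\Delta(v_{t-2^j},v_t,v_{t+2^j})\le2T.$$
\end{lemma}

\begin{proof}
Set $v_t=v_0$ for $t<0$ and $v_t=v_T$ for $t>T$, and let
$$L_j=2^{-j}\sum_{t\in\ZZ}R_H(v_t,v_{t+2^j})\in[0,+\infty).$$
Then $L_0\le T$ and
$$\sum_{t\in\ZZ}2^{-j}\Delta(v_{t-2^j},v_t,v_{t+2^j})=2(L_j-L_{j+1}).$$
Summing over $j$ and discarding non-negative terms gives the result.
\end{proof}

\begin{lemma}\label{lem_detour}
Let $\rho\ge2$. Assume that $x$ and $z$ are joined in $H$ by a path of length at most $\ell$, every vertex $a$ of which satisfies $R_H(a,y)\ge\rho$. Then
$$\Delta(x,y,z)\ge2\rho\cdot4^{-\ell/\rho}.$$
\end{lemma}

\begin{proof}
Let $P_b$ be the law of the simple random walk on $H$ started at $b$, and let $\tau_a$ be the hitting time of $a$. For $a,b\ne y$, put $g(b,a)=R_H(a,y)P_b(\tau_a<\tau_y)$. This is the Green function of the walk killed at $y$, so it is symmetric. The function $g(\cdot,a)$, extended by $0$ at $y$, is the potential of the unit current from $a$ to $y$. Hence $g(\cdot,a)-g(\cdot,b)$ is a potential of the unit current from $a$ to $b$, which gives $R_H(a,b)=g(a,a)+g(b,b)-2g(b,a)$, that is,
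\begin{equation}\label{eq_green}
\Delta(a,y,b)=2R_H(a,y)P_b(\tau_a<\tau_y).
\end{equation}
If $a,b$ are consecutive vertices of the path, then the triangle inequality gives
$$\Delta(a,y,b)\ge2R_H(a,y)-2R_H(a,b)\ge2R_H(a,y)-2,$$
so $P_b(\tau_a<\tau_y)\ge1-1/\rho$. By the strong Markov property,
$$P_z(\tau_x<\tau_y)\ge(1-1/\rho)^\ell\ge4^{-\ell/\rho}.$$
Now apply (\ref{eq_green}) with $a=x$ and $b=z$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}\ref{item_cut}}\label{sec_cut}

Since $\delta>0$, we may assume that $\beta<1$. Cut edges contribute about $n^{1-\beta}$ to $R_n$. We show that, at each of about $\log n$ scales, configurations of three parallel strands contribute the same amount again.

We use the following second moment estimate twice. Let $\{F_i\}$ be events indexed by an interval of cardinality $\asymp m$, such that
\begin{equation}\label{eq_two}
\PP(F_i)\gtrsim m^{-\beta},\qquad\PP(F_i\cap F_j)\lesssim m^{-\beta}(1+|i-j|)^{-\beta}\quad\text{for any }i,j.
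\end{equation}
Since $\beta<1$, summation shows that $X=\sum_i1_{F_i}$ satisfies
\begin{equation}\label{eq_moments}
\EE X\gtrsim m^{1-\beta},\qquad(\EE X^2)^{1/2}\lesssim m^{1-\beta}.
\end{equation}

We call $\{x,x+1\}$ a cut edge of an interval $I$ if it is the only edge of $G[I]$ joining $\{u\le x\}$ to $\{u\ge x+1\}$. The following estimate is standard; compare \cite{BB01,CGS02}.

\begin{lemma}\label{lem_cutedges}
There exists $c_1>0$ such that, for any integer $r\ge2$, with probability at least $c_1$ the interval $[r,2r-1]$ contains at least $c_1r^{1-\beta}$ cut edges of $[0,3r-1]$.
\end{lemma}

\begin{proof}
For $x\in[r,2r-2]$, let $F_x$ be the event that $\{x,x+1\}$ is a cut edge of $[0,3r-1]$. By (\ref{eq_noedge}),
$$\PP(F_x)=\PP([0,x-1]\not\sim[x+1,3r-1])\,\PP(\{x\}\not\sim[x+2,3r-1])\asymp r^{-\beta}.$$
For $x<x'$, the event $F_{x'}$ implies $[x+1,x'-1]\not\sim[x'+1,3r-1]$. The latter event is independent of $F_x$ and has probability at most $(2/(x'-x))^\beta$. Thus (\ref{eq_two}) holds with $m=r$, and the result follows from (\ref{eq_moments}) and the Paley--Zygmund inequality.
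\end{proof}

Let $K\ge2$, $N=7^K$, and $V^+=[0,3N-1]$. Let $R^+$ be the effective resistance in $G[V^+]$ between $[0,N-1]$ and $[2N,3N-1]$.

\begin{proposition}\label{prop_log}
There exists $c>0$, independent of $K$, such that $\PP(R^+\ge cKN^{1-\beta})\ge c$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}\ref{item_cut} using Proposition \ref{prop_log}]
Let $V^-=[-3N,-1]$, and define $R^-$ from $R^+$ by the reflection $x\mapsto-1-x$. Let $F$ be the event that
$$[-2N,2N-1]\not\sim(V^-\cup V^+)^c,\qquad V^-\not\sim[N,3N-1],\qquad V^+\not\sim[-3N,-N-1].$$
By (\ref{eq_noedge}) and Harris' inequality, $\PP(F)\gtrsim1$. Moreover, $F$, $R^+$, and $R^-$ are independent.

Combine the minimizers for $R^\pm$ into a function that equals $1$ on $[-N,N-1]$ and $0$ outside $[-2N,2N-1]$. On $F$, this function varies only along edges of $G[V^+]$ and $G[V^-]$, so $1/R_{2N}\le1/R^++1/R^-$. Therefore
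$$\PP\left(R_{2N}\ge\tfrac{c}{2}KN^{1-\beta}\right)\gtrsim1\quad\text{for any }K\ge2.$$
Since $\{R_{2N}/N^\delta\}$ is tight by Lemma \ref{lem_DFH}, we must have $\delta>1-\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_log}]
Let $1\le k\le K-1$ and $r=7^k$. Partition $[N,2N-1]$ into $m=N/(7r)$ intervals of $7r$ vertices, called intervals of level $k$. Split each such $W$ into consecutive blocks $W_0,\ldots,W_6$ of $r$ vertices, and let $W_{-1}$ and $W_7$ be the parts of $V^+$ to the left and to the right of $W$. We say that $W$ is \emph{braided} if the following hold.
\begin{enumerate}[label=(B\arabic*),ref=(B\arabic*)]
\item\label{B1} For $-1\le i<j\le7$ with $j-i\ge2$, we have $W_i\sim W_j$ if and only if $(i,j)$ is $(0,4)$ or $(2,6)$.
\item\label{B2} For $i=1,3,5$, the block $W_i$ contains at least $c_1r^{1-\beta}$ cut edges of $W_{i-1}\cup W_i\cup W_{i+1}$.
\end{enumerate}
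Let $X_k$ be the number of braided intervals of level $k$.

First, we estimate the moments of $X_k$. The events $W_0\sim W_4$ and $W_2\sim W_6$ each have probability $1-(15/16)^\beta$, and they are independent of each other and of all the remaining requirements. The remaining requirements are decreasing. By (\ref{eq_noedge}) and Lemma \ref{lem_cutedges}, each has probability $\gtrsim1$, except for $W_{-1}\not\sim W_7$, which has probability $\asymp m^{-\beta}$. By Harris' inequality, $W$ is braided with probability $\asymp m^{-\beta}$.

Let $W'=W+7rs$, with $s\ge1$, be another interval of level $k$. If $W'$ is braided, then no edge joins the $7rs$ vertices immediately to its left to $W'_7$. This event has probability at most $(2/(s+1))^\beta$ and is independent of $\{W_{-1}\not\sim W_7\}$. Thus (\ref{eq_two}) holds. By (\ref{eq_moments}) and Minkowski's inequality, $Z=\sum_{k=1}^{K-1}7^{k(1-\beta)}X_k$ satisfies
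$$\EE Z\gtrsim KN^{1-\beta},\qquad(\EE Z^2)^{1/2}\lesssim KN^{1-\beta}.$$
By the Paley--Zygmund inequality, it remains to show that $R^+\gtrsim Z$.

For a braided interval $W$ of level $k$, define $f_W$ on $V^+$ by
$$f_W=0\text{ on }W_{-1}\cup W_0\cup W_4,\qquad f_W=1\text{ on }W_2\cup W_6\cup W_7.$$
On $W_1$, $W_3$, and $W_5$, let $f_W$ pass between the values on the two neighboring blocks by equal steps across the cut edges in \ref{B2}, staying constant between these edges. By \ref{B1} and \ref{B2}, $f_W$ varies along no other edge of $G[V^+]$. Its energy $e_W$ in $G[V^+]$ therefore satisfies $0<e_W\le3/(c_17^{k(1-\beta)})$.

Distinct functions $f_W$ and $f_{W'}$ vary along disjoint sets of edges. This is clear if the levels are equal. Otherwise, suppose that $W'$ has the smaller level and that there is a common edge. Since the partitions are nested, $W'$ lies in $W_1$, $W_3$, or $W_5$. Then an edge from $W_0$ to $W_4$, or one from $W_2$ to $W_6$, joins $W'_{-1}$ to $W'_7$, contrary to \ref{B1} for $W'$.

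If $Z>0$, let $\Sigma=\sum_We_W^{-1}$ and $f=\Sigma^{-1}\sum_We_W^{-1}f_W$, where the sums run over all braided intervals. Then $f=0$ on $[0,N-1]$, $f=1$ on $[2N,3N-1]$, and the energy of $f$ in $G[V^+]$ is $\Sigma^{-1}$. Hence $R^+\ge\Sigma\ge c_1Z/3$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}\ref{item_sub}}\label{sec_sub}

We show that the function $D(0,\cdot)$ can be made constant across most edges without changing its values at $0$ and outside $B(0,n)$. Proving subdiffusivity by concentrating the metric on a sparse set is a known strategy; see \cite{GL22}.

A \emph{pocket} is a pair $(W,S)$ of finite sets, with $\emptyset\ne S\subseteq W$, such that $W\setminus S\not\sim W^c$. A vertex $u\in W$ is \emph{hidden} in this pocket if
$$D(u,S)>\max_{a,b\in S}D(a,b).$$
Let $Y_n$ be the set of vertices in $B(0,n)$ that are not hidden in any pocket with $W\subseteq B(0,n)\setminus\{0\}$.

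\begin{lemma}\label{lem_flatten}
For any $n\ge1$, we have $R_n\ge D_n^2/\sum_{u\in Y_n}\deg(u)$.
\end{lemma}

\begin{lemma}\label{lem_hidden}
The probability that $0$ is hidden in some pocket with $W\subseteq B(0,n)$ tends to $1$ as $n\to+\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_main}\ref{item_sub} using Lemmas \ref{lem_flatten} and \ref{lem_hidden}]
By Lemma \ref{lem_hidden} and translation invariance, $\PP(u\in Y_n)\to0$ as $\min\{|u|,n-|u|\}\to+\infty$. By the Cauchy--Schwarz inequality,
$$\EE\sum_{u\in Y_n}\deg(u)\lesssim\sum_{|u|\le n}\PP(u\in Y_n)^{1/2}=o(n).$$
Since $D_n\asymp_{\PP}n^\theta$, Lemma \ref{lem_flatten} shows that $R_n/n^{2\theta-1}\to+\infty$ in probability. By Lemma \ref{lem_DFH}, $\delta>2\theta-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_flatten}]
We consider only pockets with $W\subseteq B(0,n)\setminus\{0\}$. Let $d=D(0,\cdot)$. For a pocket $\pi=(W,S)$, put $c_\pi=\max_Sd$, and let $d_\pi=d\wedge c_\pi$ on $W$ and $d_\pi=d$ on $W^c$. Since $d_\pi=d$ on $S$, and every edge leaving $W$ starts in $S$, the function $d_\pi$ changes by at most $1$ along each edge. The same is true of the minimum $f$ of $d$ and all the $d_\pi$. Moreover, $f(0)=0$ and $f=d\ge D_n$ outside $B(0,n)$.

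Let $u$ be hidden in $\pi=(W,S)$. A geodesic from $0$ to $u$ passes through some $a\in S$, so $d(u)\ge d(a)+D(u,S)>c_\pi$. Thus $f(u)<d(u)$, and consequently $f(u)=c_{\pi'}$ for some pocket $\pi'=(W',S')$ with $u\in W'\setminus S'$. Every neighbor $v$ of $u$ lies in $W'$. Hence $v\in B(0,n)$ and $f(v)\le c_{\pi'}=f(u)$.

It follows that an edge with no endpoint in $Y_n$ either has both endpoints outside $B(0,n)$, or joins two hidden vertices at which $f$ takes the same value. Therefore $\mathcal{E}(f\wedge D_n)\le\sum_{u\in Y_n}\deg(u)$, and the result follows by using the test function $1-(f\wedge D_n)/D_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hidden}]
By Lemma \ref{lem_Bau}, there exists $c_2>0$ such that
$$\PP\left(D(0,B(0,r/2)^c)\ge2c_2r^\theta\right)\ge\tfrac34$$
for all large $r$. By (\ref{eq_diam}), we can fix $\eta\in(0,\frac14)$ such that any given interval with at most $3\eta r$ vertices has diameter at most $c_2r^\theta/3$ with probability at least $\frac34$.

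Let $W=B(0,r)$ and $S=W\setminus B(0,(1-\eta)r)$, and let $S^\pm$ be the two intervals forming $S$. Let $F_r$ be the event that
\begin{enumerate}[label=(\alph*)]
\item $D(B(0,\eta r),B(0,r/2)^c)\ge c_2r^\theta$;
\item $W\setminus S\not\sim W^c$;
\item $S^-\sim S^+$ and $\diam(S^\pm)\le c_2r^\theta/3$.
\end{enumerate}
For large $r$, the event $F_r$ implies that $0$ is hidden in the pocket $(W,S)$, because $\frac23c_2r^\theta+1<c_2r^\theta$.

For large $r$, the choice of $c_2$ and $\eta$ shows that (a) has probability at least $\frac12$. Together with (\ref{eq_noedge}), it also shows that the probabilities of (b) and (c) are bounded away from $0$. The events (a) and (b) are decreasing and do not depend on the edges inside $S$, while (c) depends only on those edges. Hence there exists $q>0$ such that $\PP(F_r)\ge q$ for all large $r$. Note that $F_r$ is determined by the edges that have an endpoint in $B(0,r)$ and are not contained in $B(0,\eta r)$.

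Let $\Lambda\ge2/\eta$ be large and $r_j=\Lambda^j$. Let $F'_j$ be the event that $F_{r_j}$ occurs after all edges between $B(0,r_j)$ and $B(0,\eta r_{j+1})^c$ are deleted. It is determined by the edges contained in $B(0,\eta r_{j+1})$ but not in $B(0,\eta r_j)$, so the events $F'_j$ are independent. By (\ref{eq_jump}), $\PP(F_{r_j}\triangle F'_j)\le C/(\eta\Lambda)$. Thus
$$\PP\left(\bigcap_{j=1}^JF_{r_j}^c\right)\le\left(1-q+\frac{C}{\eta\Lambda}\right)^J+\frac{CJ}{\eta\Lambda}.$$
The right-hand side can be made arbitrarily small by choosing first $J$ and then $\Lambda$ large. All the pockets involved lie in $B(0,n)$ once $n\ge\Lambda^J$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}\ref{item_dist}}\label{sec_dist}

Recall that $\delta\le\theta$. Throughout this section, we suppose that
\begin{equation}\label{eq_equal}
\delta=\theta,
\end{equation}
and we derive a contradiction.

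For finite intervals $I\subseteq I'$, let $\mathrm{cap}^*(I,I')$ be the minimal energy of a function equal to $1$ on $I$ and to $0$ outside $I'$, computed after deleting all edges that join $I$ directly to $(I')^c$. This quantity is determined by the edges with an endpoint in $I'\setminus I$. If $I\not\sim(I')^c$, then it equals $1/R(I,(I')^c)$.

\begin{definition}\label{def_good}
Let $M\ge2$ be an integer and $A\ge1$. For $y\in\ZZ$, write $I_k=B(y,2^k)$. An integer $k\ge M$ is good for $y$ if the following hold.
\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
\item\label{G1} $I_{k-M}\not\sim I_k^c$ and $I_k\not\sim I_{k+M}^c$.
\item\label{G2} The two intervals forming $I_{k+M}\setminus I_k$ are joined by an edge.
\item\label{G3} Each of these two intervals, and also $I_k$, has diameter at most $A2^{k\theta}$.
\item\label{G4} $\mathrm{cap}^*(I_{k-M},I_k)\le A2^{-k\theta}$.
\end{enumerate}
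\end{definition}

At a good scale, a geodesic through $y$ admits a short detour that stays far from $y$ in the resistance metric. The main estimate is that very few vertices lack a positive proportion of good scales.

\begin{proposition}\label{prop_good}
Assume (\ref{eq_equal}), and let $0<\gamma<\beta\wedge1$. There exist $M$, $A$, and $\varepsilon>0$ such that, for all large $K$ and any $y\in\ZZ$,
$$\PP\left(\text{fewer than $\varepsilon K$ integers $k\in[M,K]$ are good for $y$}\right)\le2^{-\gamma K}.$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main}\ref{item_dist} using Proposition \ref{prop_good}]
By Theorem \ref{thm_main}\ref{item_cut} and $\theta>0$, we have $1-\theta<\beta\wedge1$. Hence we can choose $\gamma\in(0,\beta\wedge1)$ and $\alpha\in(0,1)$ with $\alpha\gamma>1-\theta$. Take $M,A,\varepsilon$ from Proposition \ref{prop_good}. Let $K=\lfloor\alpha\log_2n\rfloor$, where $n$ is so large that $2^{K+M}\le n$. Call $y$ exceptional if fewer than $\varepsilon K$ integers in $[M,K]$ are good for $y$. The number $N_n$ of exceptional vertices in $B(0,n)$ satisfies
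\begin{equation}\label{eq_exceptional}
\EE N_n\lesssim n^{1-\alpha\gamma}=o(n^\theta).
\end{equation}

Let $T=D_n-1$, and let $v_0,\ldots,v_{T+1}$ be a shortest path from $0$ to $B(0,n)^c$. The vertices $v_0,\ldots,v_T$ are distinct and lie in $B(0,n)$. We compute deficits in the finite graph $H=G[B(0,2n)]$. Let $m_k$ be the smallest power of $2$ that exceeds $A2^{k\theta}$, so that $m_k\le2A2^{k\theta}$.

Let $t\in[m_K,T-m_K]$ and $y=v_t$. Let $k\le K$ be good for $y$, and assume that $\rho:=2^{k\theta}/A\ge2$. We claim that
\begin{equation}\label{eq_deficit}
\Delta(v_{t-m_k},v_t,v_{t+m_k})\ge\kappa m_k,\qquad\text{where }\kappa=A^{-2}4^{-7A^2}.
\end{equation}
Put $x=v_{t-m_k}$ and $z=v_{t+m_k}$. By \ref{G3}, $D(x,y)=D(z,y)=m_k>\diam(I_k)$, so $x,z\notin I_k$. Follow the geodesic from $x$ towards $y$, and stop just before it first enters $I_k$. By \ref{G1}, the vertex reached lies in $I_{k+M}\setminus I_k$. Do the same from $z$. By \ref{G2} and \ref{G3}, the two vertices reached are joined inside $I_{k+M}\setminus I_k$ by a path of length at most $2A2^{k\theta}+1$. We obtain a path in $H$ from $x$ to $z$ that avoids $I_k$ and has length at most $7A2^{k\theta}$. By \ref{G1} and \ref{G4}, each vertex $a$ of this path satisfies
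$$R_H(a,y)\ge R(I_{k-M},I_k^c)\ge\rho.$$
Lemma \ref{lem_detour} now gives (\ref{eq_deficit}).

The condition $\rho\ge2$ excludes only boundedly many $k$, and each power of $2$ equals $m_k$ for at most $1+1/\theta$ values of $k$. Hence, if $n$ is large, then every $t\in[m_K,T-m_K]$ for which $v_t$ is not exceptional satisfies
$$\sum_{j:\,2^j\le m_K}2^{-j}\Delta(v_{t-2^j},v_t,v_{t+2^j})\ge\frac{\kappa(\varepsilon K-C)}{1+1/\theta}\ge4.$$
By Lemma \ref{lem_sum}, there are at most $T/2$ such $t$. Thus $T+1\le T/2+2m_K+N_n$, and so $D_n\le4m_K+2N_n$. Since $m_K\lesssim n^{\alpha\theta}$, it follows from (\ref{eq_exceptional}) that $\EE D_n=o(n^\theta)$. This contradicts $D_n\asymp_{\PP}n^\theta$.
\end{proof}

To prove Proposition \ref{prop_good}, we first pass from the resistance at a single vertex to the capacity of an interval. This is the only step that uses (\ref{eq_equal}).

\begin{lemma}\label{lem_cap}
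Assume (\ref{eq_equal}). For any integer $L\ge4$, the random variables
$$r^\theta\,\mathrm{cap}^*(B(0,r),B(0,Lr)),\qquad r=1,2,\ldots,$$
form a tight family.
\end{lemma}

\begin{proof}
Each variable is almost surely finite, so it suffices to consider large $r$. Fix $\xi>0$ and let $I=B(0,r)$. The constants below may depend on $\xi$ and $L$, but not on $r$. We construct a test function that equals $1$ at both endpoints of every edge from $I$ to $B(0,Lr)$.

First, we treat the edges that end near $\pm r$. Let $h_\pm:\ZZ\to[0,1]$ minimize the energy among functions equal to $1$ at $\pm r$ and to $0$ outside $B(\pm r,r)$. By Lemma \ref{lem_DFH} and (\ref{eq_equal}), there exists $C_1$ such that, with probability at least $1-\xi$, both energies are at most $C_1r^{-\theta}$. By (\ref{eq_diam}), there exists $\eta\in(0,1)$ such that, with probability at least $1-\xi$, both intervals $B(\pm r,\eta r)$ have diameter at most $r^\theta/(4C_1)$. On these events, the Cauchy--Schwarz inequality along a path gives $(1-h_\pm)^2\le\frac14$ on $B(\pm r,\eta r)$. Hence $\psi_\pm=(2h_\pm)\wedge1$ satisfies
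$$\psi_\pm=1\text{ on }B(\pm r,\eta r),\qquad\psi_\pm=0\text{ outside }B(0,2r),\qquad\mathcal{E}(\psi_\pm)\le4C_1r^{-\theta}.$$

Second, let $\mathcal{P}$ be the set of pairs $e=\{a,u\}$ with $a\in I$ and $(1+\eta)r<|u|\le Lr$. Since $p_e\le2\beta|a-u|^{-2}$, we have $\sum_{e\in\mathcal{P}}p_e\le C_2$. So, with probability at least $1-\xi$, at most $C_2/\xi$ of these pairs are edges. For the same reason, there exists $\eta'\in(0,1)$ such that, with probability at least $1-\xi$, no pair in $\mathcal{P}$ with $|u|>(L-\eta')r$ is an edge.

For $e=\{a,u\}\in\mathcal{P}$, let $\psi_e:\ZZ\to[0,1]$ minimize the energy in $G\setminus\{e\}$ among functions equal to $1$ at $u$ and to $0$ outside $B(u,\eta'r)$. The minimal energy $\mathcal{E}_e$ is independent of the event $\{e\in G\}$, and is at most $1/R(u,B(u,\eta'r)^c)$. By Lemma \ref{lem_DFH} and (\ref{eq_equal}), there exists $C_3$ such that $\PP(\mathcal{E}_e>C_3r^{-\theta})\le\xi/C_2$. Consequently,
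$$\PP\left(\mathcal{E}_e>C_3r^{-\theta}\text{ for some }e\in\mathcal{P}\cap G\right)\le\sum_{e\in\mathcal{P}}p_e\frac{\xi}{C_2}\le\xi.$$

With probability at least $1-5\xi$, all the bounds above hold. In that case, let $f$ be the maximum of $1_I$, $\psi_-$, $\psi_+$, and the $\psi_e$ with $e\in\mathcal{P}\cap G$. Then $f=1$ on $I$ and $f=0$ outside $B(0,Lr)$. Moreover, $f=1$ at both endpoints of each edge from $I$ to $B(0,Lr)$. Along an edge with no endpoint in $I$, the squared increment of $f$ is at most the sum of those of the $\psi_\pm$ and the $\psi_e$. Therefore
$$\mathrm{cap}^*(I,B(0,Lr))\le\left(8C_1+\frac{C_2C_3}{\xi}\right)r^{-\theta}.$$
Since $\xi$ is arbitrary, the family is tight.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_good}]
By translation invariance, we may take $y=0$. Fix $\gamma'\in(\gamma,\beta\wedge1)$ and $\varepsilon>0$ such that
\begin{equation}\label{eq_eps}
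\gamma'(1-4\varepsilon)-2\varepsilon>\gamma.
\end{equation}
For $i=1,\ldots,4$, let $S_i$ be the number of $k\in[M,K]$ at which (G$i$) fails. We first choose $M$ to control $S_1$ and $S_2$, and then choose $A$ to control $S_3$ and $S_4$. The level of a vertex $u$ is the smallest $j\ge0$ with $u\in I_j$.

\emph{Estimate of $S_1$.} Consider an edge whose endpoints have levels $a\le b$. If it violates \ref{G1} at $k$, then $a\le k<b$ and $b-a>M$. In particular, it does so for at most $b-a$ values of $k$. For $b-a>M$, there are $\lesssim2^{a+b}$ pairs with these levels, and each has length at least $2^{b-2}$. The sum of their probabilities $p_e$ is thus $\lesssim2^{-(b-a)}$. By the independence of the edges and $\gamma'<1$,
\begin{equation}\label{eq_S1}
\EE2^{\gamma'S_1}\le\exp\left(C(K+1)\sum_{s>M}2^{-(1-\gamma')s}\right)\le2^{\varepsilon K},
\end{equation}
provided that $M$ is large.

\emph{Estimate of $S_2$.} By (\ref{eq_noedge}), condition \ref{G2} fails at a given $k$ with probability at most $q=(6\cdot2^{-M})^\beta$. Call a set of integers separated if any two of its elements differ by at least $M$. Failures at the elements of a separated set are independent, since the corresponding annuli are disjoint. By a greedy choice, the set of failures contains a separated subset $\Sigma$ with $S_2\le M\#\Sigma$. Summing over all separated $\Sigma\subseteq[M,K]$ and using $\gamma'<\beta$, we obtain
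\begin{equation}\label{eq_S2}
\EE2^{\gamma'S_2}\le\sum_\Sigma\left(2^{\gamma'M}q\right)^{\#\Sigma}\le\left(1+2^{\gamma'M}q\right)^K\le2^{\varepsilon K},
\end{equation}
provided that $M$ is large.

Fix $M$ for which (\ref{eq_S1}) and (\ref{eq_S2}) hold. The variable $S_1$ depends only on pairs whose levels differ by more than $M$, and $S_2$ only on pairs whose levels differ by less than $M$. They are therefore independent, and Markov's inequality gives
\begin{equation}\label{eq_S12}
\PP\left(S_1+S_2\ge(1-4\varepsilon)K\right)\le2^{-(\gamma'(1-4\varepsilon)-2\varepsilon)K}.
\end{equation}

\emph{Estimate of $S_3$.} The vertices of level $j$ form one interval if $j=0$, and two intervals if $j\ge1$. Let $X_j$ be $2^{-j\theta}$ times the sum of $\diam(I)+1$ over these intervals $I$. The $X_j$ are independent, and $\EE e^{X_j}\le C$ by (\ref{eq_diam}). Each interval in \ref{G3} is a union of consecutive intervals of this kind, so its diameter is at most $\sum_{j\le k+M}2^{j\theta}X_j$. Hence
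$$AS_3\le\sum_{k=M}^K\sum_{j=0}^{k+M}2^{(j-k)\theta}X_j\le C_M\sum_{j=0}^{2K}X_j,$$
where $C_M$ depends only on $M$ and $\beta$. For large $A$, it follows that
\begin{equation}\label{eq_S3}
\PP(S_3\ge\varepsilon K)\le C^{2K+1}e^{-A\varepsilon K/C_M}\le2^{-K}.
\end{equation}

\emph{Estimate of $S_4$.} By Lemma \ref{lem_cap} with $L=2^M$, if $A$ is large, then \ref{G4} fails at any given $k\ge M$ with probability at most $2^{-4M/\varepsilon}$. This failure is determined by the pairs with an endpoint in $I_k\setminus I_{k-M}$, so each pair affects at most $2M$ values of $k$. By (\ref{eq_Finner}),
$$\EE2^{2S_4/\varepsilon}\le\prod_{k=M}^K\left(1+2^{4M/\varepsilon}\,2^{-4M/\varepsilon}\right)^{\frac{1}{2M}}\le2^K,$$
and therefore
\begin{equation}\label{eq_S4}
\PP(S_4\ge\varepsilon K)\le2^{-K}.
\end{equation}

If none of the events in (\ref{eq_S12}), (\ref{eq_S3}), and (\ref{eq_S4}) occurs, then for large $K$ the number of good $k\in[M,K]$ is at least
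$$K-M-(1-4\varepsilon)K-2\varepsilon K=2\varepsilon K-M\ge\varepsilon K.$$
By (\ref{eq_eps}) and $\gamma<1$, the sum of the three probabilities is at most $2^{-\gamma K}$ for large $K$.
\end{proof}

\end{document}
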